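\documentclass[oneside,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\Qbarl}{\overline{\BQ}_{\ell}}
\newcommand{\SH}{\mathscr{H}}
\newcommand{\SL}{\mathscr{L}}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Fr}{\mathrm{Fr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[$G_2$ from a single Frobenius element]{Tannakian monodromy group $G_2$
from a single Frobenius element}
\author{Claude}
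\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Katz constructed hypergeometric perverse sheaves on $\BG_m$ whose Tannakian
monodromy group is either $G_2$ or $\Sym^6(\mathrm{SL}_2)$. Zurbuchen proved
that it is $G_2$ once the characteristic exceeds an ineffective bound. We give
a short proof that works in every odd characteristic. The Frobenius eigenvalues
at the quadratic character come from two Kloosterman sums, and an elementary
congruence shows that they do not form a geometric progression.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Exponential sums indexed by the points of a variety are distributed according
to a monodromy group, by Deligne's equidistribution theorem. For sums indexed
by multiplicative characters, Katz \cite{KatzConv} showed that the same role is
played by the Tannakian monodromy group of a perverse sheaf on $\BG_m$. In a
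given example, the problem is then to identify this group.

Here is the example that concerns us. Let $k$ be a finite field of odd
characteristic $p$, with a non-trivial additive character $\psi$ and quadratic
character $\lambda$, and put $A_{\psi,k}:=-\sum_{x\in k^*}\lambda(x)\psi(x)$.
For $a\in k^*$ and a character $\chi$ of $k^*$, set
\[
\Hyp_k(a,\chi):=-A_{\psi,k}^{-7}
\sum_{\substack{x_1,\dots,x_8\in k^*\\ x_1\cdots x_7=ax_8}}
\psi(x_1+\dots+x_7-x_8)\,\chi\Big(\frac{x_4x_5}{x_6x_7}\Big)\lambda(x_8).
\]
For $\chi\neq\lambda$, this is the trace of a Frobenius conjugacy class
$\theta_{a,\chi}$ in the compact form $UG_2$ of $G_2$, acting on the
seven-dimensional representation \cite{KatzG2}. To study these classes for
fixed $a$, Katz builds a perverse sheaf $\SH_{\psi,k,a}$ on $\BG_{m,k}$. He
shows that its Tannakian monodromy group is $G_2$ or $\Sym^6(\mathrm{SL}_2)$,
and that the second case is rare.

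\begin{theorem*}[{Katz \cite[Thm.~25.1]{KatzConv}}]
The proportion of $a\in k^*$ for which the group is $G_2$ tends to $1$ as
$|k|\to\infty$.
\end{theorem*}

Zurbuchen excluded the second case in large characteristic.

\begin{theorem*}[{Zurbuchen \cite[Thm.~5.2]{Zur}}]
There is a constant $C$ such that the group is $G_2$ for all $k$, $\psi$ and $a$
with $p>C$.
\end{theorem*}

His proof writes the fourth moment of the group as a limit of exponential sums
in $32$ variables, and then as a weighted Euler--Poincar\'e characteristic
attached to a complex over $\BZ[1/2\ell]$. Katz's uniformity theorem for the
Fourier transform \cite[p.~92]{KatzSE} makes the moment independent of $a$ for
large $p$, and the first theorem above supplies its value. The constant $C$ is
ineffective, and \cite{Zur} leaves small characteristics open. We prove that
one can take $C=2$.

\begin{theorem*}[Theorem \ref{THM_Main} and Corollary \ref{COR_Equi}]
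In every odd characteristic, and for all $k$, $\psi$ and $a$, the Tannakian
monodromy group of $\SH_{\psi,k,a}$ is $G_2$. Consequently, the classes
$\theta_{a,\chi}$ equidistribute as $\chi$ runs through the characters of
larger and larger extensions of $k$.
\end{theorem*}

The eigenvalues of any element of $\Sym^6(\mathrm{SL}_2)$ form a geometric
progression, so it is enough to find one Frobenius element whose eigenvalues do
not. We take $\chi=\lambda$. There the duplication formula for Gauss sums
splits the hypergeometric sum into two Kloosterman sums and an elementary term.
Each Kloosterman sum is congruent to $1$ modulo a prime above $p$. This produces
two eigenvalues with the same non-zero $p$-adic valuation, which is impossible
in $\Sym^6(\mathrm{SL}_2)$.

Like \cite{Zur}, we start from Katz's construction and his list of two possible
groups. Beyond this we need only the trace formula, the Hasse--Davenport
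relations, and Deligne's theorem on Kloosterman sums. We use no moments, no
uniformity theorem, and neither of the two earlier theorems displayed above.

Bounding a monodromy group from below through the valuations of Frobenius
eigenvalues is the idea behind Serre's Frobenius tori \cite{Serre}. Katz applies
it to Tannakian monodromy groups in \cite[Ch.~16]{KatzConv} with complex
absolute values, which in our example are all equal to $1$. The $p$-adic
valuations of Frobenius on Mellin transforms appear in Terasoma's work on
hypergeometric sheaves \cite{Terasoma}. Our congruence is the easy first step in
the computation of the Newton polygon of Kloosterman sums, for which see Sperber
\cite{Sperber}. Lemma \ref{LEM_Identity} is a numerical instance of Katz's
results on cancellation \cite[8.4.7]{KatzESDE} and Kummer induction
\cite[\S5.6]{KatzGKM}. The cancellation at $\chi=\lambda$ also occurs in the
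proof of \cite[Thm.~3.2]{Zur}, where it serves to show that this character
contributes negligibly to the fourth moment.

\begin{center}\textbf{Notation:}\end{center}
\begin{itemize}
\item $k$: a finite field with $q$ elements and odd characteristic $p$. Its
extension of degree $n$ is $k_n$, equipped with
$\psi_n:=\psi\circ\Tr_{k_n/k}$. The geometric Frobenius is $\Fr_k$.
\item $\lambda$: the quadratic character of $k^*$ or of $k_n^*$, according to
context.
\item Sheaves have coefficients in $\Qbarl$ with $\ell\ne p$, and we identify
$\Qbarl$ with $\BC$. The rank one sheaf attached to a character $\eta$ is
$\SL_\eta$. Traces on complexes are alternating sums.
\item $v$: a fixed extension of the $p$-adic valuation to
$\overline{\BQ}\subset\BC$, scaled so that $v(q)=1$.
\item $g(\rho):=\sum_{x\in k^*}\rho(x)\psi(x)$: the Gauss sum. One has
$g(1)=-1$, $|g(\rho)|^2=q$ for $\rho\neq1$, and $g(\lambda)^4=q^2$. The
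Hasse--Davenport relations \cite{DH} give $A_{\psi_n,k_n}=A_{\psi,k}^n$ and, for
every $\rho$, the duplication formula
$g(\rho)g(\rho\lambda)=\overline{\rho}(4)g(\rho^2)g(\lambda)$.
\item $\Kl_k(b):=\sum_{xyz=b}\psi(x+y+z)$: the Kloosterman sum, for $b\in k^*$,
with $x,y,z$ running over $k^*$.
\end{itemize}

\section{Katz's perverse sheaves}
Let $X\subset\BG_{m,k}^8$ be the hypersurface $x_1\cdots x_7=ax_8$, and let
$\pi\colon X\to\BG_{m,k}$ be the function $x_4x_5/(x_6x_7)$. Put
\[
N_0:=(A_{\psi,k}^{-7})^{\deg}\otimes
R\pi_!\big(\SL_{\psi(x_1+\dots+x_7-x_8)}\otimes\SL_{\lambda(x_8)}\big)[7].
\]
This is Katz's $N_0(a,k)$. It is perverse and of weights $\le0$
\cite[Lem.~27.1, 27.2]{KatzConv}. Its weight zero quotient is the sheaf
$\SH=\SH_{\psi,k,a}$, which Katz calls $N(a,k)$. As
$A_{\psi_n,k_n}=A_{\psi,k}^n$, the construction commutes with extension of $k$.

\begin{remark}
To compare with \cite[\S2]{Zur}, push forward first along
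$(z,t)=(x_6x_7,\pi)$. By the K\"unneth formula, one obtains the tensor product
of three hypergeometric sheaves, evaluated at $a/(z^2t)$, $z$ and $zt$. (The
first argument is misprinted there as $a/(zt^2)$.) Our $\Hyp_k(a,\chi)$ is the
negative of the sum in \cite{Zur}; the sign accounts for the shift $[7]$.
\end{remark}

For a complex $M$ on $\BG_{m,k}$ and a character $\chi$ of $k_n^*$, define
\[
S_n(M,\chi):=\Tr\big(\Fr_{k_n}\mid
H_c^\bullet(\BG_{m,\overline{k}},M\otimes\SL_\chi)\big)
=\sum_{t\in k_n^*}\chi(t)\Tr(\Fr_{k_n}\mid M_t),
\]
the second equality being the trace formula. The trace formula on $X$ gives
\begin{equation}\label{EQ_N0}
S_n(N_0,\chi)=\Hyp_{k_n}(a,\chi)\qquad\text{for every }\chi,
\text{ including }\chi=\lambda.
\end{equation}

Convolution on $\BG_m$ attaches to $\SH$ a geometric and an arithmetic Tannakian
monodromy group \cite[Ch.~2, 4]{KatzConv}. The geometric group depends only on
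the pullback of $\SH$ to $\overline{k}$. The following theorem lists what we use
about $\SH$.

\begin{theorem}[Katz \cite{KatzConv}]\label{THM_Katz}
Let $k$ have odd characteristic, let $\psi$ be non-trivial, and let $a\in k^*$.
\begin{enumerate}
\item \textup{(Lem.~27.4.)} We have $S_n(\SH,\chi)=S_n(N_0,\chi)$ for all
$n\geq1$ and all characters $\chi\neq\lambda$ of $k_n^*$.
\item \textup{(Lem.~27.5, with Ch.~3--5.)} Every character is good for $\SH$.
Thus, for every character $\chi$ of $k_n^*$, the cohomology
$H_c^\bullet(\BG_{m,\overline{k}},\SH\otimes\SL_\chi)$ lies in degree zero and
is pure of weight zero, and $\Fr_{k_n}$ acts on it through an element of the
arithmetic Tannakian monodromy group, well defined up to conjugacy.
\item \textup{(Lem.~25.2.)} The geometric and arithmetic groups coincide. As a
subgroup of $\mathrm{GL}_7$, this group is conjugate to $G_2$ or to the image
$\Sym^6(\mathrm{SL}_2)$ of $\mathrm{SL}_2$ under the sixth symmetric power of
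its standard representation.
\end{enumerate}
\end{theorem}

\section{The quadratic character}
In this section we find the eigenvalues of $\Fr_k$ on
\[
V:=H^0_c(\BG_{m,\overline{k}},\SH\otimes\SL_\lambda).
\]
We begin with the corresponding exponential sum.

\begin{lemma}\label{LEM_Identity}
For all $a\in k^*$,
\[
\Hyp_k(a,\lambda)=\frac1q\sum_{\substack{b\in k^*\\ b^2=64a}}\Kl_k(b)
+\frac{\lambda(a)}{q^2}.
\]
\end{lemma}
\begin{proof}
It suffices to compare the sums of both sides against each character $\rho$ of
$k^*$. On the left the variables separate, and the duplication formula gives
\begin{align*}
\sum_{a\in k^*}\rho(a)\Hyp_k(a,\lambda)
&=g(\lambda)^{-7}g(\rho)^3g(\rho\lambda)^4\,\overline{g(\rho\lambda)}\\
&=q^{-2}\,\overline{\rho}(64)\,g(\rho^2)^3\,|g(\rho\lambda)|^2.
\end{align*}
On the right we obtain
\[
q^{-1}\,\overline{\rho}(64)\,g(\rho^2)^3+q^{-2}\sum_{a\in k^*}(\rho\lambda)(a).
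\]
If $\rho\neq\lambda$, both expressions equal
$q^{-1}\overline{\rho}(64)g(\rho^2)^3$. If $\rho=\lambda$, both equal $-q^{-2}$.
\end{proof}

\begin{theorem}[{Deligne \cite[\S7]{Deligne}}]\label{THM_Deligne}
For each $b\in k^*$ there are algebraic integers
$\alpha_1(b),\alpha_2(b),\alpha_3(b)$ of complex absolute value $q$ such that
\[
\Kl_{k_n}(b)=\alpha_1(b)^n+\alpha_2(b)^n+\alpha_3(b)^n
\qquad\text{for all }n\geq1.
\]
\end{theorem}

The integrality is a formal consequence of the displayed formula: the rational
function $\sum_n\Kl_{k_n}(b)T^n$ has Taylor coefficients in $\BZ[\zeta_p]$, so
it has no pole in the open unit disc at any finite place.

Theorem \ref{THM_Katz}(1) does not cover $\chi=\lambda$. However, the
discrepancy between $\SH$ and $N_0$ at this character carries a factor $q^n-1$,
and purity allows us to remove it.

\begin{proposition}\label{PROP_Eigenvalues}
Suppose that $64a=b^2$ with $b\in k^*$. Counted with multiplicity, the
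eigenvalues of $\Fr_k$ on $V$ are
\[
1,\qquad \alpha_i(b)/q,\qquad \alpha_i(-b)/q\qquad(i=1,2,3).
\]
\end{proposition}
\begin{proof}
Sum $S_n(\SH,\chi)-S_n(N_0,\chi)$ over all characters $\chi$ of $k_n^*$. By
Theorem \ref{THM_Katz}(1), only $\chi=\lambda$ contributes. By orthogonality,
only the stalks at $t=1$ contribute. Hence
\begin{align*}
S_n(\SH,\lambda)-S_n(N_0,\lambda)
&=(q^n-1)\big(\Tr(\Fr_k^n\mid\SH_1)-\Tr(\Fr_k^n\mid(N_0)_1)\big)\\
&=(q^n-1)\sum_j m_jw_j^n
\end{align*}
for finitely many $m_j\in\BZ$ and $w_j\in\BC^*$ that do not depend on $n$.

Let $\gamma_1,\dots,\gamma_7$ be the eigenvalues on $V$, and let
$\beta_1,\dots,\beta_6$ be the numbers $\alpha_i(\pm b)/q$. Theorem
\ref{THM_Katz}(2) gives $S_n(\SH,\lambda)=\sum_i\gamma_i^n$. Equation
\eqref{EQ_N0} and Lemma \ref{LEM_Identity}, applied over $k_n$, give
$S_n(N_0,\lambda)=\sum_i\beta_i^n+q^{-2n}$. The sequences $(z^n)_{n\geq1}$ for
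$z\in\BC^*$ are linearly independent (Vandermonde). So in the free abelian group
on symbols $[z]$, $z\in\BC^*$, we have
\[
\sum_{i=1}^7[\gamma_i]=\sum_{i=1}^6[\beta_i]+[q^{-2}]
+\sum_jm_j\big([qw_j]-[w_j]\big).
\]
Now apply the endomorphism $[z]\mapsto[z/|z|]$. It fixes each $[\gamma_i]$ by
Theorem \ref{THM_Katz}(2), and each $[\beta_i]$ by Theorem \ref{THM_Deligne}. It
sends $[q^{-2}]$ to $[1]$ and kills the last sum. Therefore
$\sum_i[\gamma_i]=\sum_i[\beta_i]+[1]$.
\end{proof}

\section{Identification of the Tannakian monodromy group}

\begin{theorem}\label{THM_Main}
Let $k$ be any finite field of odd characteristic, $\psi$ a non-trivial additive
character of $k$, and $a\in k^*$. The geometric and arithmetic Tannakian
monodromy groups of $\SH_{\psi,k,a}$ are both $G_2$.
\end{theorem}
\begin{proof}
By Theorem \ref{THM_Katz}(3), it is enough to determine the geometric group.
This group does not change when $k$ is replaced by $k_2$, so we may assume that
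$64a=b^2$ with $b\in k^*$.

Every $p$-th root of unity $\zeta$ satisfies $v(\zeta-1)>0$. The sum $\Kl_k(b)$
consists of $(q-1)^2$ such roots, so $v(\Kl_k(b))=0$. It is also the sum of the
three algebraic integers $\alpha_i(b)$, so one of these has valuation $0$. The
same holds for $-b$. By Proposition \ref{PROP_Eigenvalues}, at least two of the
seven eigenvalues of $\Fr_k$ on $V$, counted with multiplicity, have valuation
$-1$.

Suppose the group were $\Sym^6(\mathrm{SL}_2)$. By Theorem \ref{THM_Katz}(2),
the seven eigenvalues would then be $\gamma^j$, $-3\leq j\leq3$, for some
$\gamma$. Their valuations $j\,v(\gamma)$ are either all zero or pairwise
distinct, a contradiction. By Theorem \ref{THM_Katz}(3), the group is $G_2$.
\end{proof}

\begin{corollary}\label{COR_Equi}
For $k,\psi,a$ as above and every continuous central function $f$ on $UG_2$,
\[
\lim_{n\to\infty}\frac1{q^n-2}
\sum_{\chi\in\widehat{k_n^*},\ \chi\neq\lambda}f(\theta_{a,\chi})
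=\int_{UG_2}f\,d\mu,
\]
where $\mu$ is the Haar measure of mass one.
\end{corollary}
\begin{proof}
Katz's equidistribution theorem \cite[Ch.~7]{KatzConv} applies to a semisimple
perverse sheaf of weight zero in his Tannakian category whose geometric and
arithmetic groups agree. It states that the Frobenius classes of the good
characters of $k_n^*$ equidistribute, as $n\to\infty$, among the conjugacy
classes of a maximal compact subgroup. The sheaf $\SH$ is irreducible
\cite[Lem.~27.11]{KatzConv}, and Theorem \ref{THM_Main} identifies the compact
group as $UG_2$. For $\chi\neq\lambda$ the Frobenius class is $\theta_{a,\chi}$
\cite[Lem.~27.4]{KatzConv}, and omitting one character does not affect the limit.
\end{proof}

\end{document}
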